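# SELMER GROUPS OVER 2-DIVISION TOWERS

Claude

*Autonomous unpublished manuscript*

**Introduction**

Let $F$ be a number field, $p$ a prime, and $E$ an elliptic curve over $F$ without complex multiplication. Put
$$F_\infty=F(E_{p^\infty}),\qquad G=G(F_\infty/F),$$
and let $X(E/L)$ denote the Pontryagin dual of the $p^\infty$-Selmer group of $E$ over a field $L$. The $\Lambda(G)$-module $X(E/F_\infty)$ is the main arithmetic example behind the structure theory of Coates, Schneider and Sujatha [CSS]. Their structure theorem concerns torsion modules. To apply it one therefore needs Harris's conjecture [Ha], [CH], which predicts that $X(E/F_\infty)$ is torsion when $E$ is ordinary above $p$.

The standard approach is that of Coates and Howson [CH]. One takes a number field $K$ with $F_\infty/K$ pro-$p$, and shows that $X(E/K^{\rm cyc})$ is finitely generated over $\mathbb Z_p$. This requires Mazur's conjecture for $E$ over $K$, and also the vanishing of a $\mu$-invariant. For $E$ over $\mathbb Q$ and $K$ abelian, the first is a theorem of Kato and Rohrlich [Ka]. Recent preprints treat the second over $\mathbb Q$ or abelian fields: see [LY1], [LY2] for curves with a $p$-isogeny, [P1], [PT] for large $p$, and [P2] for analytic $\mu$-invariants. But $K$ cannot be abelian when $E_p$ is absolutely irreducible. We know of no earlier general result on Harris's conjecture for such curves. The curve of conductor 121 in [CSS, Example 7.6] was chosen to illustrate this difficulty.

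We prove the conjecture at $p=2$ for a class containing that curve and a positive proportion of all elliptic curves over $\mathbb Q$. No hypothesis is made on any Selmer group, class group or $L$-value.

**Main Theorem:** *Let $p=2$, and let $E$ be an elliptic curve over $\mathbb Q$ such that*

*(i) $E$ has no rational point of order 2;*

*(ii) the discriminant of $E$ is negative;*

*(iii) $\operatorname{ord}_2(j_E)\le 0$, that is, the reduction at 2 is potentially good ordinary or potentially multiplicative.*

*Let $F$ be any finite abelian extension of $\mathbb Q$, and put $K=F(E_2)$. Let $L_\infty\supseteq K^{\rm cyc}$ be a Galois extension of $K$, ramified at finitely many places, whose Galois group is a pro-2 2-adic Lie group. Then $X(E/L_\infty)$ is finitely generated over $\Lambda(H)$, where $H=G(L_\infty/K^{\rm cyc})$.*

**Corollary:** *Let $E$ and $F$ be as above, and $F_\infty=F(E_{2^\infty})$.*

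*(a) (Harris's conjecture) $X(E/F_\infty)$ is torsion over $\Lambda(G_0)$ for every open 2-valued subgroup $G_0$ of $G$.*

*(b) (Mazur's conjecture) For every number field $L\subset F_\infty$, the $\mathbb Z_2$-module $X(E/L^{\rm cyc})$ and the group $E(L^{\rm cyc})$ are finitely generated.*

*(c) The $2^\infty$-Selmer corank of $E$ over $F(E_{2^n})$ is $O(2^{3n})$.*

The theorem also gives the analogue at $p=2$ of the $\mathfrak M_H(G)$-conjecture of [CFKSV] for these towers.

The new step is the passage from abelian fields to the non-abelian field $K$, made in §4. Modulo 2, the non-abelian part of the Selmer group is governed by $E_2\otimes E_2$. In characteristic 2 this module has composition factors $\mathbb F_2,\ E_2,\ \mathbb F_2$. The ordinary condition at 2 controls the bottom factor and the real places control the top one, while the middle factor leads back to $E$ over an abelian field. The importance of real places at $p=2$ is familiar from Greenberg's work [Gr, §5].

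In §§1–3 we prove in full what we need over abelian fields, since Kato's integral divisibility excludes $p=2$. The methods there are adapted from known ones. Non-vanishing statements like that of §1 go back to Kim and Sun [KS] (see also [P2]). The local points of §2 come from the theory of Coleman and Perrin-Riou, and §3 is one step of Kolyvagin's descent.

We do not settle the whole conjecture. The argument of §4 does not work for odd $p$, and in §6 we explain why positive discriminant needs a different method.

**Notation:** From now on $p=2$ and $E$ satisfies (i)–(iii). The curve
$$y^2+xy=x^3-\frac{36x+1}{j_E-1728}$$
is a quadratic twist of $E$ with good ordinary or multiplicative reduction at 2. By (i), it is joined to an $X_0(N)$-optimal curve by an isogeny of odd degree. In §§1–4 we replace $E$ by this optimal curve, of conductor $N$. We write $T$ for its Tate module, $\hat E$ for its formal group over $\mathbb Z_2$, $W=E_2$, and $C=\hat E_2\subset W$.

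By (i) and (ii), $G(\mathbb Q(W)/\mathbb Q)=S_3$, and a complex conjugation $\iota$ is a transposition. Thus $W$ is free over $\mathbb F_2[\langle\iota\rangle]$, and $\mathbb Q(W)$ is linearly disjoint from every real abelian field.

Put $\mathbb Q_n=\mathbb Q(\mu_{2^{n+2}})^+$ and $\mathbb Q_\infty=\bigcup\mathbb Q_n$, with Galois groups $\Gamma_n$ and $\Gamma$ over $\mathbb Q$. For odd $a$, let $\gamma_a\in\Gamma$ be the image of $\sigma_a:\zeta\mapsto\zeta^a$. We fix embeddings of $\bar{\mathbb Q}$ in $\mathbb C$ and $\bar{\mathbb Q}_2$. The letter $\chi$ denotes a primitive Dirichlet character of odd order. It is even, and its conductor $m$ is odd. Put
$$\mathcal O=\mathbb Z_2[\chi],\qquad k=\mathcal O/2,\qquad R=k[[\Gamma]]=k[[t]],\qquad t=\gamma_5-1,$$
and $M_\chi=M\otimes_{\mathbb Z_2}\mathcal O(\chi)$. We call an element of $\mathcal O[[\Gamma]]$ *primitive* if its image in $R$ is non-zero. By Weierstrass preparation, the valuation of its value at a faithful character of $\Gamma_n$ then tends to 0 as $n\to\infty$.

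Finally, $S$ is any finite set of places containing $\infty$ and the primes dividing $2Nm$, and $\mathbb Q_S$ is the maximal extension of $\mathbb Q$ unramified outside $S$. Each prime has finitely many extensions to $\mathbb Q_\infty$, and 2 has only one.

## 1. Modular symbols modulo 2

Let $f=\sum a_nq^n$ be the newform of $E$, $\omega$ a Néron differential, and $\Omega_E$ its least positive real period. For $r\in\mathbb P^1(\mathbb Q)$ put $\lambda(r)=2\pi i\int_{i\infty}^r f(z)\,dz$. By the Manin–Drinfeld theorem, the numbers $(\lambda(r)+\lambda(-r))/\Omega_E$ are rational with bounded denominators.

By (ii), $\omega$ has a period with real part $\Omega_E/2$. By optimality this period equals $c_E\lambda(r)$ for some $r$, where the Manin constant $c_E$ is an integer [Ed]. So one of our rational numbers is $1/c_E$. Hence there is an integer $\nu\ge0$ such that
$$\phi(r)=2^\nu\,\frac{\lambda(r)+\lambda(-r)}{\Omega_E}$$
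takes values in $\mathbb Z_2$, not all of them even. The function $\phi$ is even and has period 1. For each prime $\ell$,
$$a_\ell\,\phi(r)=\sum_{i \bmod \ell}\phi\Big(\frac{r+i}{\ell}\Big)+\delta_\ell\,\phi(\ell r),\tag{1}$$
where $\delta_\ell=0$ if $\ell\mid N$, and $\delta_\ell=1$ otherwise. Put $\delta=\delta_2$. As $a_2$ is odd, $X^2-a_2X+2\delta$ has a root $\alpha\in\mathbb Z_2^\times$.

Put $q_n=2^{n+2}m$. By (1), the elements
$$\alpha^{-n-2}\sum_{a\in(\mathbb Z/q_n)^\times/\pm1}\bar\chi(a)\big(\phi(a/q_n)-\delta\alpha^{-1}\phi(2a/q_n)\big)\,\gamma_a\ \in\ \mathcal O[\Gamma_n]$$
are compatible, and define $\mathcal L_\chi\in\mathcal O[[\Gamma]]$. Let $\psi$ be a faithful character of $\Gamma_n$ with $n\ge1$. Then $\theta=\chi\psi$ has conductor $q_n$. Writing $\mathfrak g$ for the Gauss sum, Birch's formula [MTT, §I.8] gives
$$\bar\psi(\mathcal L_\chi)=2^\nu\alpha^{-n-2}\,\mathfrak g(\bar\theta)\,L(E,\theta,1)/\Omega_E .\tag{2}$$

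Let $\phi_\chi:\mathbb P^1(\mathbb Q)\to k$ be the reduction of $r\mapsto\sum_{x\bmod m}\bar\chi(x)\phi(r+x/m)$.

**Lemma 1.1.** *If $\mathcal L_\chi$ is not primitive, then $\phi_\chi=0$.*

*Proof.* We first determine $\phi_\chi$ on $\mathbb Z[1/2]$. Put $w=\chi(2)\in k$ and $c_0=\phi_\chi(0)$. Splitting $a/q_n$ into partial fractions, we see that the hypothesis says
$$\phi_\chi(x/2^n)=\delta w\,\phi_\chi(x/2^{n-1})\qquad(x\text{ odd},\ n\ge2).$$
Also (1) gives
$$\phi_\chi(r)=w^{-1}\big(\phi_\chi(r/2)+\phi_\chi((r+1)/2)\big)+\delta w\,\phi_\chi(2r).$$
Taking $r=1/2$ yields $\phi_\chi(1/2)=\delta wc_0$. Taking $r=0$ then yields $(w+w^{-1})c_0=0$ if $\delta=1$, and $(1+w^{-1})c_0=0$ if $\delta=0$. In both cases $wc_0=c_0$. Let $e$ be the characteristic function of $\mathbb Z_2$ in $\mathbb P^1(\mathbb Q_2)$. We have shown that, for $x\in\mathbb Z[1/2]$,
$$\phi_\chi(x)=c_0\ \text{ if }\delta=1,\qquad \phi_\chi(x)=c_0\,e(x)\ \text{ if }\delta=0.\tag{3}$$

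Next let $\mathcal K\subset GL_2(\mathbb Q_2)$ be $\mathbb Q_2^\times GL_2(\mathbb Z_2)$ if $\delta=1$, and the normalizer of the upper triangular Iwahori subgroup if $\delta=0$. For odd $N'$, let $\Sigma(N')$ be the group of matrices in $\mathcal K\cap GL_2(\mathbb Z[1/2])$ with positive determinant and lower left entry divisible by $N'$. Let $N_0$ be the odd part of $N$. The group $\Sigma(N_0)$ is generated by scalars, $\Gamma_0(N)$ and, if $\delta=0$, the Atkin–Lehner operator at 2. It therefore preserves the differences $\phi(r)-\phi(s)$ modulo 2.

Put $N_1=N_0m^2$ and $u(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. If $h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Sigma(N_1)$ and $ax'\equiv dx \bmod m$, then $u(x/m)\,h\,u(-x'/m)\in\Sigma(N_0)$. Hence
$$\phi_\chi(hr)-\phi_\chi(hs)=\chi(d/a)\big(\phi_\chi(r)-\phi_\chi(s)\big).\tag{4}$$

Let $U$ be the group generated by the matrices $u(x)$ and $\left(\begin{smallmatrix}1&0\\N_1x&1\end{smallmatrix}\right)$ with $x\in\mathbb Z[1/2]$. By the Iwasawa decomposition, each $g\in U$ can be written as
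$$g=hb,\qquad h\in\mathcal K,\quad b=\begin{pmatrix}2^i&x\\0&2^j\end{pmatrix},\quad x\in\mathbb Z[1/2].$$
Then $h\in\Sigma(N_1)$, and its factor in (4) is a power of $w$. When $\delta=0$, the group $\mathcal K$ preserves $e(r)+e(s)$ modulo 2. So, putting $\phi'=\phi_\chi+(1-\delta)c_0e$, we obtain from (3) and (4)
$$\phi'(g\infty)=\phi'(g0)+\delta c_0\qquad(g\in U).$$
The left side is unchanged when $g$ is multiplied on the right by an upper triangular generator of $U$. The right side has the same property for the lower triangular generators. Therefore $\phi'(g\infty)=\phi'(\infty)=0$ for all $g\in U$.

By Vaserstein's theorem ([Va], [Li]), $U$ has finite index in $SL_2(\mathbb Z[1/2])$. Every subgroup of finite index in this group is a congruence subgroup [Se]. So $U$ contains the principal congruence subgroup $\Gamma(N_2)\subset SL_2(\mathbb Z)$ for some multiple $N_2$ of $2N_1$. For $g\in\Gamma(N_2)$ we get $\phi_\chi(g\infty)=0$, and (4) shows that $\phi_\chi$ is $\Gamma(N_2)$-invariant.

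The commutator subgroup of $S_3$ has order 3, so there is a prime $\ell\equiv1\bmod N_2$ with $a_\ell$ odd. Relation (1) for this $\ell$ also holds for $\phi_\chi$. Choose the representatives $i$ in it to be divisible by $N_2$. All $\ell+1$ cusps on the right are then $\Gamma(N_2)$-equivalent to $r$. Hence $a_\ell\phi_\chi=(\ell+1)\phi_\chi=0$. □

**Proposition 1.2.** *$\mathcal L_\chi$ is primitive for every $\chi$.*

*Proof.* For $\chi=1$ this follows from the lemma and the choice of $\nu$. Suppose that it fails for some other $\chi$, so that $\phi_\chi=0$. As $\chi$ is primitive, $\sum_y\bar\chi(y)\chi(y-x)$ is the Ramanujan sum $\sum_{d\mid(m,x)}d\,\mu(m/d)$. Therefore
$$0=\sum_{y\bmod m}\chi(y)\phi_\chi(r-y/m)=m\prod_{\ell\mid m}(1-A_\ell)\phi\,(r)\quad\text{in }k,$$
where $A_\ell$ averages over translation by $\ell^{-1}\mathbb Z/\mathbb Z$. By (1),
$$A_\ell\phi(r)=\ell^{-1}\big(a_\ell\phi(\ell r)-\delta_\ell\phi(\ell^2r)\big).$$
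Substituting in the definition of $\mathcal L_1$, we find
$$\prod_{\ell\mid m}\big(1-a_\ell\ell^{-1}\gamma_\ell^{-1}+\delta_\ell\ell^{-1}\gamma_\ell^{-2}\big)\cdot\mathcal L_1=0\quad\text{in }R.$$
Each $\gamma_\ell$ has infinite order, so every factor is non-zero. This is impossible in the domain $R$. □

## 2. Kato's classes at the prime 2

Fix integers $c,d>1$ which are congruent to 1 modulo $N$, and prime to 6 and to $S$. Let $S_q$ be the union of $S$ and the set of primes dividing $q$.

**Theorem 2.1** (Kato). *For $q$ prime to $cd$ there are classes $\mathfrak z_q\in H^1(\mathbb Q(\mu_q),T)$, unramified outside $S_q$, with the following properties.*

*(a) For a prime $\ell\nmid cd$, the corestriction of $\mathfrak z_{q\ell}$ is $\mathfrak z_q$ if $\ell\in S_q$, and is $(1-a_\ell\ell^{-1}\sigma_\ell^{-1}+\ell^{-1}\sigma_\ell^{-2})\mathfrak z_q$ otherwise.*

*(b) The dual exponential of $\mathfrak z_q$ at 2 is $x_q\omega$ with $x_q\in\mathbb Q(\mu_q)$. For every even character $\theta$ modulo $q$,*
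$$\sum_a\theta(a)\sigma_a(x_q)=(c^2-c\bar\theta(c))(d^2-d\bar\theta(d))\,L_{S_q}(E,\theta,1)/\Omega_E .$$

This is [Ka, (8.1.3), Prop. 8.12, Thms. 6.6 and 9.7], none of which excludes $p=2$. Since powers of 2 matter, we explain the normalization. Kato attaches a system of classes to each Manin symbol. The coefficients lie in the Tate twist of the image of $H^1(Y_1(N),\mathbb Z_2)$ in the $f$-part of the cohomology, and the Manin symbols generate this lattice [Ka, Thm. 13.6]. By (i), a rational multiple of the modular parametrization identifies the lattice with $H^1(E,\mathbb Z_2)$. Take a $\mathbb Z_{(2)}$-linear combination $\xi$ of Manin symbols with value 1 on the primitive cycle $E(\mathbb R)$. The even part of the Betti class of $\omega$ is then $\Omega_E\xi^+$, and Kato's formula for $\xi$ becomes (b).

**Lemma 2.2.** *Let $n\ge1$ and $q=q_n$. There is a point $P$ of $\hat E$ over $\mathbb Q_2\otimes\mathbb Q(\mu_q)$ such that, for $\psi$ faithful on $\Gamma_n$ and $\theta=\chi\psi$, the sum $\sum_a\bar\theta(a)\sigma_a(\log_\omega P)$ equals $(1+\psi(\gamma_3))\,\mathfrak g(\bar\theta)$ times a root of unity.*

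*Proof.* Let $\mathcal R$ be the ring of Witt vectors of $\bar{\mathbb F}_2$. Since $\hat E$ has height one, there is $u\in\mathcal R^\times$ such that $\exp(u\log_\omega X)-1$ is an isomorphism $\hat E\to\hat{\mathbb G}_m$ over $\mathcal R$. Frobenius multiplies $u$ by some $\beta\in\operatorname{Aut}(\hat{\mathbb G}_m)=\mathbb Z_2^\times$.

Let $\varphi$ act on power series by Frobenius on the coefficients and by $X\mapsto(1+X)^2-1$. With coefficients in $\mathbb Q_2\otimes\mathbb Q(\mu_m)$, put
$$h=\zeta_mX^2(1+X),\qquad l=\sum_{i\ge0}(\beta/2)^i\varphi^i(h).$$
As $X^2$ divides $h$, the sum converges on every closed disc of radius less than 1.

We claim that $\exp_\omega(l)$ has integral coefficients. After embedding a factor of $\mathbb Z_2\otimes\mathbb Z[\mu_m]$ in $\mathcal R$, we must show that $g=\exp(ul)\equiv1\bmod X^2$ is integral. We have
$$g^2=\exp(2uh)\,\varphi(g),\qquad \exp(2uh)\in1+2\mathcal R[[X]].$$
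Suppose that $g$ is integral below degree $j\ge2$, and let $a$ be its coefficient of $X^j$. Since $\varphi$ lifts the squaring map, comparison of coefficients gives $2a-2^j\varphi(a)\in2\mathcal R$. Hence $a\in\mathcal R$, and the claim follows by induction.

Let $P$ be the value of $\exp_\omega(l)$ at $\zeta-1$, where $\zeta$ has order $2^{n+2}$. Then $\log_\omega P=l(\zeta-1)$ is the sum of $\zeta_m(\zeta+\zeta^3)$ and an element of $\mathbb Q_2\otimes\mathbb Q(\mu_{q/2})$. The latter contributes nothing, because $\theta$ has conductor $q$. □

Let $z_n\in H^1(\mathbb Q_n,T_\chi)$ be the corestriction of $\mathfrak z_{q_n}\otimes1$. Reducing modulo 2, we obtain
$$z\in\varprojlim H^1(\mathbb Q_S/\mathbb Q_n,W_\chi).$$
Let $z^-$ be its image in $\varprojlim H^1(\mathbb Q_{n,2},(W/C)_\chi)$. This last module has $R$-rank one, by the local Euler characteristic formula.

**Proposition 2.3.** *$z^-$ is not $R$-torsion.*

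*Proof.* Twist the Kummer class of the point $P$ of Lemma 2.2 by $\bar\chi$, and corestrict it to get $y_n\in H^1(\mathbb Q_{n,2},T_{\bar\chi})$. Up to sign, the local Tate pairing of $\sigma_a\mathfrak z_q$ with $P$, summed over the primes above 2, is $\operatorname{Tr}(\sigma_a(x_q)\log_\omega P)$ (see [Ru, §3.5]). For faithful $\psi$ we deduce
$$\Theta_n:=\sum_{\sigma\in\Gamma_n}\psi(\sigma)\langle\sigma z_n,y_n\rangle=\pm\Big(\sum_a\theta(a)\sigma_a x_q\Big)\Big(\sum_a\bar\theta(a)\sigma_a\log_\omega P\Big).$$

Now apply Theorem 2.1, Lemma 2.2 and (2). Up to a unit, $2^\nu\Theta_n$ is the product of $\bar\psi(\mathcal L_\chi)$, the factor $1+\psi(\gamma_3)$, the two factors involving $c$ and $d$, and the Euler factors at the odd primes of $S$. Each is the value at $\psi$ of a fixed primitive element, the first by Prop. 1.2. So $\operatorname{ord}_2\Theta_n$ tends to $-\nu\le0$.

As $P$ lies in the formal group, $y_n$ modulo 2 comes from $H^1(\mathbb Q_{n,2},C_{\bar\chi})$. If $t^ez^-=0$, it follows that $(\bar\psi(\gamma_5)-1)^e\,\Theta_n$ is divisible by 2 for every $n$. This is false for large $n$. □

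## 3. Descent over abelian fields

Put $\mathfrak G=G(\mathbb Q_S/\mathbb Q_\infty)$, and let $\mathfrak D$ be the absolute Galois group of $\mathbb Q_{\infty,2}$. For a finite $\mathfrak G$-module $M$ killed by 2, and a $\mathfrak D$-submodule $M^+$, define
$$\mathcal S(M,M^+)=\operatorname{Ker}\big(H^1(\mathfrak G,M)\to H^1(\mathfrak D,M/M^+)\big).$$
No condition is imposed at the other places of $S$.

Let $\mathbf W=W_\chi\otimes_kR$, where a Galois element acts on $R$ by the inverse of its image in $\Gamma$. Put $R_n=R/t^{2^n}$ and $\mathbf W_n=\mathbf W/t^{2^n}$, and define $\mathbf W'_n$ in the same way from $\bar\chi$. By Shapiro's lemma we may regard $z$ as a cocycle of $G(\mathbb Q_S/\mathbb Q)$ with values in $\mathbf W$.

**Lemma 3.1.** *Let $\ell\notin S$ be a prime not dividing $cd$, with a Frobenius element $\mathrm{Fr}$ acting as $\iota$ on $W$, $k(\chi)$ and $\mathbb Q_n$. Let $\tau$ generate tame inertia at $\ell$. Then there is a cocycle $\kappa$ with values in $\mathbf W_n$, unramified outside $S_\ell$, such that $\kappa(\tau)=(1+\iota)z(\mathrm{Fr})$.*

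*Proof.* Let $Q$ be the quadratic subfield of $\mathbb Q(\mu_\ell)$. Write $k[G(Q/\mathbb Q)]=k[\epsilon]$, where $\epsilon^2=0$ and $\tau$ acts as $1+\epsilon$. The corestrictions of the $\mathfrak z_{\ell q_i}\otimes1$ to the fields $Q\mathbb Q_i$ give a cocycle $z'$ with values in $\mathbf W[\epsilon]$.

Since $a_\ell$ is even and $\chi(\ell)=1$, the Euler factor in Theorem 2.1(a) reduces to $\Pi=1+\gamma_\ell^{-2}$. After changing $z'$ by a coboundary, we have $z'=\Pi z+\epsilon y$ for a cochain $y$ with values in $\mathbf W$. As $\Pi=0$ in $R_n$, the image $\kappa$ of $y$ in $\mathbf W_n$ is a cocycle.

Evaluate $z'$ on the relation $\mathrm{Fr}\,\tau=\tau^\ell\,\mathrm{Fr}$. Since $z(\tau)=0$, this gives
$$(\mathrm{Fr}+1)\,y(\tau)=\Pi\,z(\mathrm{Fr}).$$
On $\mathbf W$ we have $\mathrm{Fr}=\iota\otimes\gamma_\ell^{-1}$, so $(\mathrm{Fr}+1)^2=\Pi$, which is non-zero in $R$. Thus $\mathrm{Fr}+1$ is injective, and $y(\tau)=(\mathrm{Fr}+1)z(\mathrm{Fr})$. □

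**Proposition 3.2.** *$\mathcal S(W_\chi,C_\chi)$ is finite for every $\chi$.*

*Proof.* We prove the assertion for $\bar\chi$. Suppose that it is false. The dual of $\mathcal S(W_{\bar\chi},C_{\bar\chi})$ is finitely generated over $R$, so this group contains a submodule $\mathcal D\cong k((t))/R$. Such a module has no non-zero finite quotient. Hence $\mathcal D$ is locally trivial above the odd primes of $S$. At real places the local cohomology vanishes.

By global reciprocity, $z^-$ is orthogonal to the inverse image in $H^1(\mathfrak D,C_{\bar\chi})$ of the localization of $\mathcal D$ at 2. By Prop. 2.3 and local duality, this inverse image is finite. So $\mathcal D$ is locally trivial at 2 as well.

Since $W_{\bar\chi}^{\mathfrak G}=0$, the module $\mathcal D[t^{2^n}]\cong R_n$ descends to $\mathbb Q_n$. The kernels of the local restriction maps from $\mathbb Q_n$ to $\mathbb Q_\infty$ above $S$ have bounded total dimension. So there are an integer $e$, independent of $n$, and for all large $n$ a class $s\in H^1(\mathbb Q_S/\mathbb Q,\mathbf W_n')$, such that
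$$s\text{ is locally trivial on }S,\qquad t^{2^n-e-1}s\ne0 .$$
Also $z$ is not torsion, and $H^1(\mathbb Q_S/\mathbb Q,\mathbf W)/t^{2^n}$ embeds in $H^1(\mathbb Q_S/\mathbb Q,\mathbf W_n)$. After enlarging $e$, we may therefore assume that $t^{2^n-e-1}z\neq0$ in the latter group. Fix $n$ with $2^n>2e$.

Let $J$ be the field cut out by $W$, $\chi$ and $\Gamma_n$. Its Galois group is $S_3\times\operatorname{Im}\chi\times\Gamma_n$. Restriction to $J$ is injective on our two cohomology groups, because the normal subgroup of order 3 in $S_3$ has no invariants. The group ring over $\mathbb F_2$ acts on each module through the whole of $M_2(R_n)$. The Galois-stable groups $z(G_J)$ and $s(G_J)$ are therefore $t^i\mathbf W_n$ and $t^j\mathbf W'_n$, with $i,j\le e$.

The $\iota$-coinvariants of $\mathbf W_n$ and $\mathbf W_n'$ are free of rank one over $R_n$. A group is not the union of two proper subgroups. So there is $g\in G_J$ for which the images of $z(g)$ and $s(g)$ in these coinvariants generate $t^iR_n$ and $t^jR_n$. The same holds for $\iota g$, as both modules are cohomologically trivial for $\langle\iota\rangle$.

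By Chebotarev's theorem, choose $\ell$ as in Lemma 3.1 such that both cocycles take the same value at $\mathrm{Fr}$ as at $\iota g$. The Weil pairing induces a Galois-invariant perfect pairing $\mathbf W_n\times\mathbf W_n'\to R_n$, sesquilinear for inversion on $\Gamma_n$. The class $\kappa\cup s$ is locally trivial away from $\ell$. Its invariant at $\ell$ is
$$(\kappa(\tau),s(\mathrm{Fr}))=((1+\iota)z(\mathrm{Fr}),s(\mathrm{Fr})),$$
which generates $t^{i+j}R_n\ne0$. This contradicts global reciprocity. □

## 4. The tensor square

**Lemma 4.1.** *Let $M'$ be a $\mathfrak G$-submodule of $M$. Suppose that $\mathcal S(M',M'\cap M^+)$ is finite, and that $\mathcal S(M,M^+)$ has finite image in $H^1(\mathfrak G,M/M')$. Then $\mathcal S(M,M^+)$ is finite. The second hypothesis holds if $\mathcal S(M/M',(M^++M')/M')$ is finite.*

*Proof.* An element of $\mathcal S(M,M^+)$ with trivial image comes from a class in $H^1(\mathfrak G,M')$. The localization of this class lies in the kernel of
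$$H^1(\mathfrak D,M'/(M'\cap M^+))\to H^1(\mathfrak D,M/M^+).$$
This kernel is finite, so there are finitely many such classes. The last assertion is clear. □

**Lemma 4.2.** *Each of the following subgroups of $H^1(\mathfrak G,k(\chi))$ is finite:*

*(a) the classes trivial on $\mathfrak D$;*

*(b) the classes trivial at every real place of $\mathbb Q_\infty$.*

*Proof.* Let $B$ be the totally real field cut out by $\chi$, and put $B_n=B\mathbb Q_n$. Restriction to $B^{\rm cyc}$ is injective. Consider the quadratic extensions of $B_n$ unramified outside $S$ which are (a) split above 2, or (b) totally real. It suffices to bound their number independently of $n$.

By the Ferrero–Washington theorem [FW], the class groups of the fields $B_n(i)$ have bounded 2-rank. The same then holds for the narrow class groups $\mathrm{Cl}^+(B_n)$, because an extension unramified at the finite primes becomes unramified everywhere over $B_n(i)$. The number of primes of $B_n$ above $S$ is bounded, so (a) follows.

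For (b), it remains to count, modulo squares, the totally positive $x$ such that $(x)=\mathfrak a^2$ for some ideal $\mathfrak a$. The ideal class of $\mathfrak a$ has boundedly many possibilities. If $\mathfrak a$ is principal, then $x$ is a totally positive unit times a square. As $B_n$ is totally real, the number of totally positive units modulo squares equals the order of the kernel of $\mathrm{Cl}^+(B_n)\to\mathrm{Cl}(B_n)$. This kernel is killed by 2, so its order is bounded. □

**Proposition 4.3.** *$\mathcal S(W\otimes W_\chi,\ C\otimes W_\chi)$ is finite.*

*Proof.* Choose a basis $a,b$ of $W$ with $C=\mathbb F_2a$, and consider the Galois-stable filtration
$$A_1=\mathbb F_2(a\otimes b+b\otimes a)\ \subset\ A_2=\{\text{symmetric tensors}\}\ \subset\ A_3=W\otimes W .$$
The Weil pairing identifies $A_3/A_2$ with $\mathbb F_2$. The map $x\mapsto x\otimes x$ is additive modulo $A_1$, and gives a Galois isomorphism $W\cong A_2/A_1$. Moreover,
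$$A_1\cap(C\otimes W)=0,\qquad A_2\cap(C\otimes W)=C\otimes C,$$
and $C\otimes C$ maps onto $C$ in $A_2/A_1$.

Now twist by $\chi$. The group $\mathcal S(A_{1,\chi},0)$ is finite by Lemma 4.2(a). By Prop. 3.2 and Lemma 4.1, so is $\mathcal S(A_{2,\chi},(C\otimes C)_\chi)$.

For every complex conjugation $\iota$, the module $A_{3,\chi}$ is free over $k[\langle\iota\rangle]$. Thus every class in $H^1(\mathfrak G,A_{3,\chi})$ is trivial at all real places, and so is its image in $H^1(\mathfrak G,(A_3/A_2)_\chi)$. By Lemma 4.2(b) these images form a finite group. A second application of Lemma 4.1 completes the proof. □

**Corollary 4.4.** *Let $F$ be abelian over $\mathbb Q$, let $K=F(W)$, and suppose that $K\subset\mathbb Q_S$. Write $C_v\subset W$ for the 2-torsion of the formal group at $v\mid2$. Then the map*
$$H^1(\mathbb Q_S/K^{\rm cyc},W)\longrightarrow\prod_{v\mid2}H^1(K_v^{\rm cyc},W/C_v)$$
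*has finite kernel.*

*Proof.* Put $A=G(K^{\rm cyc}/\mathbb Q_\infty)$. By Shapiro's lemma, the kernel is $\mathcal S(W\otimes\mathbb F_2[A],\,C\otimes\mathbb F_2[A])$.

Let $F_0$ be the largest subfield of $F$ of odd degree. Then $A$ has a normal 2-subgroup with quotient $S_3\times G(F_0/\mathbb Q)$. After a finite extension of scalars, the composition factors of $\mathbb F_2[A]$ are therefore of the form $k(\chi)$ or $W_\chi$, with $\chi$ a character of $G(F_0/\mathbb Q)$. Now apply Props. 3.2 and 4.3 together with Lemma 4.1. □

## 5. The division tower

*Proof of the Main Theorem.* We may enlarge $F$ by a square root of a rational number, and enlarge $L_\infty$ correspondingly. Indeed, restriction of Selmer groups along a finite extension has finite kernel, and the new group $H$ embeds in the old one. Isogenies of odd degree do not change the Selmer group. So we may assume that $E$ is the optimal curve used in §§1–4. Choose $S$ with $L_\infty\subset\mathbb Q_S$.

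We now follow the argument of [CH]. Over a finite extension of $\mathbb Q_2$, the points of $\hat E$ have finite index in those of $E$. Also $\hat E(\bar{\mathbb Q}_2)$ is 2-divisible. Hence, at each place $w\mid2$ of $L_\infty$, a Selmer class has trivial image in $H^1(L_{\infty,w},E_{2^\infty}/\hat E_{2^\infty})$.

Let $\mathcal Y\subset H^1(\mathbb Q_S/L_\infty,W)$ be the inverse image of the Selmer group. It maps onto the 2-torsion of that group. By the preceding remark, its image in $H^1(L_{\infty,w},W/C_w)$ has order at most 2.

A compact 2-adic Lie group has finite cohomology groups with finite coefficients. The cokernel of
$$H^1(\mathbb Q_S/K^{\rm cyc},W)\to H^1(\mathbb Q_S/L_\infty,W)^H$$
is therefore finite, and so are the kernels of the local restriction maps. Thus the inverse image of $\mathcal Y^H$ has finite image in $H^1(K_v^{\rm cyc},W/C_v)$ for each of the finitely many $v\mid2$. By Cor. 4.4 this inverse image is finite. Hence $\mathcal Y^H$ is finite.

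Since $H$ is pro-2, Nakayama's lemma shows that the dual of $\mathcal Y$ is finitely generated over the noetherian ring $\Lambda(H)$. This dual contains $X(E/L_\infty)/2$. Applying Nakayama's lemma once more gives the theorem. □

*Proof of the Corollary.* The extension $F_\infty/K$ satisfies the hypotheses of the theorem. The ring $\Lambda(G_0)$ is not finitely generated over its noetherian subring $\Lambda(G_0\cap H)$. It therefore cannot embed in $X(E/F_\infty)$, which proves (a).

For (b), choose $n$ with $L\subset F(E_{2^n})$, and apply the theorem to $L_\infty=F(E_{2^n})^{\rm cyc}$. Here $H$ is finite. It follows that $X(E/L^{\rm cyc})$ is finitely generated over $\mathbb Z_2$. The torsion of $E(L^{\rm cyc})$ is finite [Ri], and the usual argument [Gr, Thm. 1.5] then shows that $E(L^{\rm cyc})$ is finitely generated.

For (c), put $G_n=G(F_\infty/F(E_{2^n}))$. The coinvariants $X(E/F_\infty)_{G_n}$ need only $O([H:H\cap G_n])=O(2^{3n})$ generators over $\mathbb Z_2$. The kernel of restriction to $F_\infty$ lies in $H^1(G_n,E_{2^\infty})$. This group has bounded corank, since the groups $G_n$ have a bounded number of topological generators. □

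## 6. Examples

Conditions (ii) and (iii) define non-empty open sets of real and 2-adic Weierstrass equations. By Hilbert's irreducibility theorem, the curves whose 2-adic representation is not surjective have density zero. Hence, when curves over $\mathbb Q$ are ordered by height, a positive proportion satisfy (i)–(iii) and have $G(\mathbb Q(E_{2^\infty})/\mathbb Q)=GL_2(\mathbb Z_2)$.

**Example 6.1.** The curve of [CSS, Example 7.6] is
$$y^2+xy=x^3+x^2-2x-7 .$$
It has discriminant $-11^4$ and $j$-invariant $-11^2$. Its 2-division field is the splitting field of $X^3+5X^2-32X-448$, which has no root modulo 5. So the Main Theorem applies. At $p=2$, both of the torsion statements discussed there hold, and the Structure Theorem of [CSS] applies to $X(E/F_\infty)$. The primes $p\ge5$ asked about there remain open.

**Example 6.2.** For an integer $n>0$ with $n\equiv2\bmod3$, take
$$y^2+xy=x^3+n .$$
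The discriminant is $\Delta=-n(1+432n)$, and $j=1/\Delta$. The 2-division field is the splitting field of $X^3+X^2+64n$, which has no root modulo 3. So every member of this family satisfies (i)–(iii). The reduction at 2 is good ordinary when $n$ is odd.

**Remark 6.3.** Hypothesis (ii) cannot be removed from Prop. 3.2. Suppose that (i) and (iii) hold, but that the discriminant is positive. Then $\iota$ acts trivially on $W$. Tate's Euler characteristic formula and the Poitou–Tate sequence give
$$\dim H^1(\mathbb Q_S/\mathbb Q_n,W)=\dim H^2(\mathbb Q_S/\mathbb Q_n,W)\ge\sum_{v\mid\infty}\dim H^2(\mathbb R,W)=2^{n+1}.$$
On the other hand, $\dim H^1(\mathbb Q_{n,2},W/C)=2^n+2$. Thus $\mathcal S(W,C)$ is infinite, and the kernel in Cor. 4.4 is infinite too. Harris's conjecture is still expected for these curves, but it cannot be reached through that corollary.
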